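\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cale}{\mathcal{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\pspace}{\mathrm{PSPACE}}
\newcommand{\pilevel}[1]{\Pi^p_{#1}}

\title{The Complexity of Online Bribery in Sequential Elections:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hemaspaandra, Hemaspaandra, and Rothe determined how hard online bribery can be when election winners are easy to compute. The worst case is $\pspace$-completeness in general, and $\pilevel{2k+1}$-completeness if at most $k$ voters may be bribed. Their $\pilevel{2k+1}$ upper bound passes through a simulation of alternating Turing machines, and their lower bounds have a long proof.

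This paper gives short proofs of these bounds, for all eight versions of the problem and every $k\geq 0$. The $\pilevel{2k+1}$ upper bound follows from a one-line recurrence, which also closes a gap in the argument printed in the original extended abstract. All the lower bounds follow from one reduction and one neutral election system.
\end{abstract}

\section{Introduction}

Bribery is an attack on an election in which an outside agent spends a limited resource to change some of the votes. When ballots are cast one at a time, the agent may have to act before seeing them all. Think of a lobbyist at the door of a committee room, who hears each member's intention as that member walks in, and who has time to win over only $k$ of them. A member who has gone inside cannot be called back. Can the lobbyist guarantee an acceptable result, whatever the remaining members turn out to want?

Hemaspaandra, Hemaspaandra, and Rothe~\cite{ea,full} formalized this question as \emph{online bribery}. Their main result~\cite[Theorems~4.1, 4.4, and~4.5]{ea} concerns election systems with polynomial-time winner problems. It says that online bribery is always in $\pspace$, that it is in $\pilevel{2k+1}$ if the number of bribes is at most a fixed $k$, and that suitable systems make it complete for these classes. This holds with or without prices, with or without weights, and for constructive and destructive goals.

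We prove the whole of this result, using only the textbook facts in Section~\ref{s:basics}. The parts of the paper, and the ideas behind them, are as follows.

\begin{enumerate}
\item Sections~\ref{s:unlimited} and~\ref{s:limited} give the upper bounds. The $\pspace$ bound is routine. For the $\pilevel{2k+1}$ bound, we let the adversary write down all future ballots at once, and ask whether this list either meets the briber's goal untouched or passes a moment at which some bribe wins. This costs two quantifiers per bribe. It needs no machine simulation, no truth-table reductions, and no reductions among the eight versions.

\item Section~\ref{s:lower} gives the lower bounds. The current voter's name is a formula, and that voter's ballot tells us how to read the later ballots as truth assignments. The adversary forces all $k$ bribes into the intended places simply by having $k$ voters plan to copy that ballot. The same system and reduction serve for all eight versions, for every $k$, and for $\pspace$.

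\item Section~\ref{s:names}, which is not needed for the main result, examines how far the lower bounds depend on voters being distinguishable.
\end{enumerate}

\section{Related Work}

The complexity of nonsequential bribery was first studied by Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{fhh}. The online model, and the theorems reproved here, come from the extended abstract~\cite{ea} and its full version~\cite{full}.

Those papers derive the $\pilevel{2k+1}$ bound from a theorem on weight-bounded alternating Turing machines. Its precursor is a characterization of $\conp$ in the same authors' work on online voter control~\cite{control}, where each existential move is a single bit. These two results are the closest relatives of our Lemma~\ref{l:game}. We obtain the machine theorem of~\cite{ea} as Corollary~\ref{c:atm}, and explain there the gap in its printed proof. Splitting a strategy at its first departure from a default action, as we do, is a familiar device from optimal stopping.

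Our lower bound borrows two ideas. The first is an election system that evaluates a formula, with one voter per quantifier block, and elects everybody or nobody. This appears in the work on online manipulation~\cite{manip}, where the formula is the lexicographically least candidate name and ballots are decoded by comparing candidate names. The second is to alter the formula so that the briber gains nothing by bribing the wrong voters. This idea is described in~\cite{ea}, and we claim no novelty for it. Our simplification is to decode ballots relative to a reference ballot. That makes the system neutral from the outset, and it gives the adversary the copying strategy. The original lower-bound proof appears only in~\cite{full}; our comparison with it rests on the outline in~\cite{ea}.

\section{Preliminaries}

\subsection{Basics}\label{s:basics}

All reductions are polynomial-time many-one reductions. Recall that $\pilevel{0}=\p$ and $\pilevel{1}=\conp$. Each class $\pilevel{j}$ is closed under union, intersection, and reductions, and for $j\geq1$ also under universal quantification over strings of polynomial length.

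\begin{fact}[\cite{sto,wra}]\label{f:quant}
If $A\in\pilevel{j}$, then $\{x \mid (\forall y)(\exists z)[\langle x,y,z\rangle\in A]\}\in\pilevel{j+2}$, where $y$ and $z$ range over strings of length polynomial in $|x|$.
\end{fact}

\begin{fact}[\cite{sm,sto,wra}]\label{f:qbf}
Consider quantified boolean formulas
\[
\Phi=(\forall X_1)(\exists X_2)\cdots(\exists X_{2k})(\forall X_{2k+1})\,F,
\qquad X_i=(x_{i,1},\dots,x_{i,m}),
\]
with $F$ quantifier-free. Deciding whether $\Phi$ is true is $\pilevel{2k+1}$-complete for each fixed $k\geq0$, and is $\pspace$-complete if $k$ may vary with the input.
\end{fact}

Equal block lengths and this shape of prefix are obtained by adding unused variables.

An \emph{election} consists of a candidate set $C$ and a list of votes. A \emph{vote} consists of a voter name, which is a string, and a \emph{ballot}, which is a total order on $C$. An \emph{election system} maps each election to a possibly empty set of winners. It is \emph{neutral} if renaming the candidates just renames the winners accordingly. Its \emph{winner problem} asks whether a given candidate wins a given election. In the \emph{weighted} winner problem, each vote has a nonnegative integer weight $w$, written in binary, and stands for $w$ copies of itself.

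\subsection{Online Bribery in Sequential Elections}

We use the model of~\cite{ea}. An instance lists the candidates, lists the voters in voting order, and marks a current voter $u$. It records the ballots cast before $u$, which of those resulted from bribes, and the ballot that $u$ plans to cast. It also gives the briber's preference order $\sigma$ and a candidate $d$.

The voters from $u$ onward are handled one by one. First the voter's planned ballot is revealed; for voters after $u$, an \emph{adversary} who has seen everything so far chooses it. Then the briber either \emph{passes}, and the planned ballot is cast, or \emph{bribes} the voter to cast a ballot of the briber's choice. The question is whether the briber has a strategy that reaches the goal against every adversary.

Three independent choices give the eight \emph{versions} of the problem.
\begin{enumerate}
\item The \emph{constructive} goal is that some candidate $c\geq_\sigma d$ wins. The \emph{destructive} goal is that no candidate $c\leq_\sigma d$ wins.
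\item In an \emph{unpriced} version, the instance limits the number of bribes. In a \emph{priced} version, it gives each voter a price and limits the total price paid. These numbers are nonnegative integers written in binary. Past bribes count toward the limit, and an instance already over its limit is rejected.
\item In a \emph{weighted} version, the instance gives each voter a weight. In an \emph{unweighted} version it does not.
\end{enumerate}
Each version also has a \emph{$[k]$-variant} for each fixed $k\geq0$, in which at most $k$ voters in all may be bribed. This bound replaces the instance's limit in the unpriced case and supplements it in the priced case.

When a version is under discussion, ``the winner problem'' means the weighted one exactly if the version is weighted.

\section{General Upper Bounds and Matching Lower Bounds}

\subsection{The Upper Bound for Arbitrarily Many Bribes}\label{s:unlimited}

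\begin{theorem}\label{t:pspace}
For each version and each election system whose winner problem is in $\pspace$, online bribery is in $\pspace$.
\end{theorem}

\begin{proof}
Evaluate the game tree depth first. A branch has at most two moves per voter, each of polynomial size, and a leaf is evaluated by at most $\|C\|$ calls to the winner problem.
\end{proof}

\subsection{The Upper Bound for a Fixed Number of Bribes}\label{s:limited}

\subsubsection{A Result about Games with Passes}

The only feature of bribery that matters here is that the briber has a default move and seldom departs from it.

\begin{definition}
A \emph{game with passes} is a perfect-information game between players $\exists$ and $\forall$ whose positions are strings. Each position is a leaf, or else belongs to one player and has at least one move. At each position of $\exists$, one move is the \emph{pass} and the others are \emph{active}. Position types, moves, and passes are recognizable in polynomial time. A \emph{play} from $p$ is a sequence of moves from $p$ to a leaf; written as a list of positions, it has size polynomial in $|p|$. Player $\exists$ wins if the leaf lies in a given set $T$.

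For $j\geq0$, let $W_j$ be the set of positions from which $\exists$ can force a win while making at most $j$ active moves. Let $W_{-1}=\emptyset$. A play is \emph{quiet} if it contains no active move.
\end{definition}

\begin{lemma}\label{l:game}
If $T\in\conp$, then $W_j\in\pilevel{2j+1}$ for every $j\geq0$.
\end{lemma}

\begin{proof}
Call a position of $\exists$ an \emph{exit} if some active move leads from it into $W_{j-1}$. We claim that
\begin{equation}\label{e:rec}
p\in W_j \iff \text{every quiet play from $p$ ends in $T$ or visits an exit.}
\end{equation}

Suppose the right side holds. Let $\exists$ pass until an exit is reached, then move into $W_{j-1}$ and win with at most $j-1$ further active moves. If no exit is ever reached, the play is quiet and so ends in $T$. Thus $p\in W_j$.

Conversely, take a strategy witnessing $p\in W_j$ and any quiet play from $p$. Let $\forall$ follow that play for as long as the strategy passes. If the strategy always passes, the play ends in $T$. Otherwise its first active move is made at a position on the play, and the rest of the strategy shows that this move leads into $W_{j-1}$. So the play visits an exit. This proves~\eqref{e:rec}.

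For $j=0$ there are no exits, so~\eqref{e:rec} puts $W_0$ in $\conp$. For $j\geq1$, it says that for every $\pi$ there is a $q$ such that one of the following holds: $\pi$ is not a quiet play from $p$; or $\pi$ ends in $T$; or $q\in W_{j-1}$ and $q$ is one active move away from a position on $\pi$. By induction this condition on $(p,\pi,q)$ is in $\pilevel{2j-1}$. Both $\pi$ and $q$ have polynomial size, so Fact~\ref{f:quant} gives $W_j\in\pilevel{2j+1}$.
\end{proof}

\subsubsection{Applying the Result to Bribery and to Alternating Machines}

\begin{theorem}\label{t:upper}
For each $k\geq0$, each version, and each election system whose winner problem is in $\p$ (or even in $\np\cap\conp$), the $[k]$-variant of online bribery is in $\pilevel{2k+1}$.
\end{theorem}

\begin{proof}
Online bribery is a game with passes. A position is an instance together with the moves made so far, the briber is $\exists$, and the active moves are the bribes that respect all applicable limits. The set $T$ of leaves that meet the goal is in $\p^{\np\cap\conp}=\np\cap\conp$. No play has more than $k$ active moves, so the briber can win exactly if the initial position is in $W_k$. Apply Lemma~\ref{l:game}.
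\end{proof}

This completes the upper bounds. Although we do not need it, the machine theorem~\cite[Theorem~4.3]{ea} follows just as quickly. Each step of an alternating Turing machine~\cite{cks} chooses a bit from $\{0\}$ or from $\{0,1\}$, either existentially or universally. The \emph{weight} of a computation path counts its maximal existential segments, omitting those that consist of one step choosing $0$.

\begin{corollary}\label{c:atm}
Fix $k\geq0$. If every accepting path of a polynomial-time alternating machine $M$ has weight at most $k$, then $M$ accepts a $\pilevel{2k+1}$ language.
\end{corollary}

\begin{proof}
Let a position be an input together with a partial computation path. Player $\forall$ makes the universal steps, and a move of $\exists$ is an entire maximal existential segment. The pass is the one-step segment choosing $0$. Where that segment is not maximal, add instead a pass to a losing leaf. Let $T$ consist of the accepting paths. Then $M$ accepts exactly if $\exists$ has a winning strategy. Every play of such a strategy is an accepting path, and so has at most $k$ active moves. Hence $M$ accepts exactly if the initial position is in $W_k$.
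\end{proof}

The proof printed in~\cite{ea} chooses in advance which $k$ segments may be nontrivial, and takes a disjunction over these choices. That step fails, because the right choice can depend on universal moves. For example, let $M$ choose $a$ universally, choose $b_1$ existentially, make a trivial universal step, choose $b_2$ existentially, and accept exactly if $(b_1,b_2)=(a,1-a)$. Then $M$ accepts, and its accepting paths have weight~$1$. Yet it rejects if either $b_1$ or $b_2$ is fixed to $0$ in advance. In~\eqref{e:rec} the exit is chosen after the quiet play, so the difficulty does not arise.

\subsection{Matching Lower Bounds}\label{s:lower}

The statement in~\cite{ea} allows a different election system for each problem. One system is enough.

\begin{theorem}\label{t:lower}
There is a neutral election system $\cale$, with unweighted and weighted winner problems in $\p$, such that in each of the eight versions:
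\begin{enumerate}
\item online bribery for $\cale$ is $\pspace$-complete, and
\item for each $k\geq0$, its $[k]$-variant is $\pilevel{2k+1}$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Relative to a ballot $\beta=(c_0>c_1>\dots>c_m)$, say that a ballot \emph{spells} the string in $\{0,1\}^m$ whose $j$th bit is $1$ exactly if that ballot ranks $c_j$ above $c_0$. Every string in $\{0,1\}^m$ is spelled by some ballot, and $\beta$ itself spells $0^m$.

\medskip\noindent\emph{The system.}
Consider a vote with ballot $\beta$ whose voter name is a boolean formula in variables $x_{i,j}$. (Numerals do not count as formulas.) Set $x_{i,j}$ to true exactly if some vote with voter name $i$ spells, relative to $\beta$, a string having a $1$ in position $j$. Call the vote \emph{satisfied} if this assignment makes its formula true. Under $\cale$, all candidates win if some vote is satisfied, and otherwise none does.

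This system is neutral and computable in polynomial time. Duplicating a vote changes nothing, so the weighted winner problem is solved by dropping the votes of weight $0$ and ignoring the other weights. By Theorems~\ref{t:pspace} and~\ref{t:upper}, only hardness remains to be shown.

\medskip\noindent\emph{The reduction.}
Take $\Phi$ as in Fact~\ref{f:qbf}. Put a fresh variable $x_{i,1}$ at the front of each block, renumbering the others, and conjoin $x_{2,1},x_{4,1},\dots,x_{2k,1}$ to $F$. These conjuncts are fresh existential variables, so the truth of $\Phi$ is unchanged. Keeping the names $F$ and $m$, we now have:
\begin{equation}\label{e:guard}
\text{$F$ is false whenever $X_i=0^m$ for some even $i$.}
\end{equation}

The instance has $m+1$ candidates and no past voters. The current voter $u$ is named $F$ in a constructive version and $\neg F$ in a destructive one. After $u$ come voters named $1,2,\dots,2k+1$, in this order. All prices and weights, if present, are $1$, and the instance's limit, if present, is $k$. The order $\sigma$, the candidate $d$, and $u$'s planned ballot are arbitrary. The instance is computable in polynomial time.

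In every version, the only constraint on the briber is to make at most $k$ bribes. Let $\beta$ be the ballot that $u$ casts, and let $X_i$ be the string spelled, relative to $\beta$, by the ballot that voter $i$ casts. Only $u$'s vote can be satisfied, and either all candidates win or none does. So in every version, the goal is met exactly if $F(X_1,\dots,X_{2k+1})$ is true.

\medskip\noindent\emph{Correctness.}
Suppose $\Phi$ is true. The briber passes at $u$ and at the odd voters, and bribes each even voter $i$ to spell the value of $X_i$ prescribed by a winning existential strategy for $\Phi$. This takes $k$ bribes and makes $F$ true.

Suppose $\Phi$ is false. For each even voter the adversary reveals $\beta$. For each odd voter $i$ it reveals a ballot spelling the value of $X_i$ prescribed by a winning universal strategy for $\Phi$, given the earlier even blocks. If the briber passes at some even voter, then $F$ is false by~\eqref{e:guard}. Otherwise all $k$ bribes go to the $k$ even voters. The odd voters then follow the universal strategy, and again $F$ is false.

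Thus the briber can win exactly if $\Phi$ is true. By Fact~\ref{f:qbf}, letting $k$ vary proves part~1, and fixing $k$ proves part~2.
\end{proof}

\section{Anonymous Election Systems}\label{s:names}

A remark after Theorem~4.5 of~\cite{ea} says that the hard systems can be made both neutral and anonymous. Anonymity could mean either of two things. Call a system \emph{name-blind} if it depends only on the candidate set and the list of ballots, and \emph{fully anonymous} if it also ignores the order of that list. The first property is easy to add.

\begin{proposition}
Theorem~\ref{t:lower} holds for a system that is both neutral and name-blind.
\end{proposition}

\begin{proof}
On $m+1$ candidates, the new system reads at most the first $m+3$ ballots, say $\beta,\delta,\delta',\gamma_1,\gamma_2,\dots$. If $\delta$ exists and spells $w10\cdots0$ relative to $\beta$, for some string $w$, the system applies $\cale$ to the votes $(w,\beta),(1,\gamma_1),(2,\gamma_2),\dots$. Otherwise nobody wins. This is neutral and name-blind. Both winner problems are in $\p$, since at most $m+3$ copies of any vote matter.

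In the reduction, let $w$ be the binary encoding of the formula that named $u$, and add unused variables until $m>|w|$ and $m\geq2k+1$. Before $u$, place two unbribed voters who cast an arbitrary ballot $\beta$ and a ballot $\delta$ spelling $w10\cdots0$. The ballot $\delta'$ of $u$ is ignored, and the correctness argument applies with this $\beta$.
\end{proof}

Full anonymity, in contrast, cannot be added to Theorem~\ref{t:lower} unless the polynomial hierarchy collapses. The reason is that the briber then does best to bribe the last voters. This principle is Observation~5.2 of~\cite{ea}; we supply a proof, with the hypothesis on the system made explicit.

\begin{proposition}
For a fully anonymous system whose winner problem is in $\p$, the two unpriced, unweighted versions of online bribery, and their $[k]$-variants, are in $\pilevel{2}$.
\end{proposition}

\begin{proof}
Let $n$ be the number of voters from $u$ onward, and let $r$ be the smaller of $n$ and the number of bribes still allowed. We claim that the briber can win exactly if every list $\gamma_1,\dots,\gamma_{n-r}$ of ballots, starting with $u$'s planned ballot if it is nonempty, can be completed by $r$ more ballots so that the goal is met. This is a $\pilevel{2}$ condition.

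If the condition holds, the briber wins by bribing the last $r$ voters. Conversely, fix a winning strategy and such a list. Reveal $\gamma_1$ repeatedly until the strategy passes, then $\gamma_2$ until it passes, and so on, revealing arbitrary ballots once the list is used up. The strategy passes at least $n-r$ times, so the whole list is cast, together with $r$ other ballots, and the goal is met. By full anonymity it is still met when those $r$ ballots are moved to the end.
\end{proof}

We make no claim about full anonymity in the priced or weighted versions.

\begin{thebibliography}{10}

\bibitem{cks}
A.~Chandra, D.~Kozen, and L.~Stockmeyer.
Alternation.
\emph{Journal of the ACM}, 28(1):114--133, 1981.

\bibitem{fhh}
P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra.
How hard is bribery in elections?
\emph{Journal of Artificial Intelligence Research}, 35:485--532, 2009.

\bibitem{manip}
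E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
The complexity of online manipulation of sequential elections.
\emph{Journal of Computer and System Sciences}, 80(4):697--710, 2014. arXiv:1202.6655.

\bibitem{control}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
The complexity of online voter control in sequential elections.
\emph{Autonomous Agents and Multi-Agent Systems}, 31(5):1055--1076, 2017. arXiv:1203.0411.

\bibitem{ea}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
The complexity of online bribery in sequential elections (extended abstract).
In \emph{Proceedings of TARK 2019}. arXiv:1907.09108.

\bibitem{full}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
The complexity of online bribery in sequential elections.
Technical report arXiv:1906.08308, 2019, revised 2021. Journal version in \emph{Journal of Computer and System Sciences}, 2022.

\bibitem{sto}
L.~Stockmeyer.
The polynomial-time hierarchy.
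\emph{Theoretical Computer Science}, 3(1):1--22, 1976.

\bibitem{sm}
L.~Stockmeyer and A.~Meyer.
Word problems requiring exponential time.
In \emph{Proceedings of the 5th ACM Symposium on Theory of Computing}, pages 1--9, 1973.

\bibitem{wra}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
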